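# Curved Light-Cones in a Quantum Field Simulator from the Many-Body Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the curved light-cones of two tunnel-coupled one-dimensional Bose gases from the Hamiltonian of their atoms. At weak coupling and small healing length, the density and current operators follow the acoustic wave equation with an error that grows only linearly in time. For phase-coherent clouds quenched from their exact Gibbs state, we prove that the velocity correlations converge to an explicit expression in the acoustic propagator, with a power-law rate in the atom number. This fixes the position, sign and weight of every correlation front. The proof includes the dilute edge of the cloud. It shows that a soft edge reflects a front completely and replaces its profile by the Hilbert transform.

*Introduction.*—Sound in a superfluid travels on the null lines of an effective metric [1]. After a quench, this metric should determine how far correlations have spread [2]. Straight light-cones have been seen in cold atoms [3], and curved geometries have been realized in condensates and quantum processors [4]. Tajik et al. [5] decoupled two one-dimensional gases and observed correlation fronts that bend with the local speed of sound. They compared these fronts with an effective theory that assumes a linear field and a Gaussian initial state. That theory is uncontrolled where the density vanishes, and they suggested that fronts approach a soft edge without returning.

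Curved fronts, tails and revivals have been analyzed in detail within Luttinger liquid theory [6–9], and edge reflection has been studied within Bogoliubov theory [10]. Rigorous many-body results are of two kinds. Bogoliubov dynamics and sound have been derived for nearly pure condensates, either in a flat background or without a separation between healing length and system size [11]. Euler equations have been derived for the mean density and current [12]. To our knowledge, neither approach reaches the quantity measured in Ref. [5], which is a fluctuation of relative size $N^{-1/2}$ in an inhomogeneous thermal gas.

In this work, we obtain that quantity from the many-body problem with an error bound. We assume neither linear dynamics nor Gaussian statistics, and we retain the position dependence of the Luttinger parameter. The results are analytical, and we report no new data.

*Quantum field simulation.*—Consider $2N$ bosons, each with a position $z$ in an interval $I$ and a well label $\sigma^z=\pm1$. We measure lengths in units of the cloud size $L_0$ and energies in units of $g_{\rm 1D}N/L_0$, and set $m=k_B=1$. Planck's constant then becomes $\varepsilon$, the ratio of healing length to cloud size. With $p=-i\varepsilon\partial_z$, the Hamiltonian is

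$$
H_\Delta=\sum_i\Big[\frac{p_i^2}{2}+V(z_i)\Big]+\frac1{2N}\sum_{i<k}(1+\sigma_i^z\sigma_k^z)\,\delta(z_i-z_k)+2\Delta N_- . \tag{1}
$$

Here $\Delta=\hbar J$ is the tunnel coupling. The operator $N_-=\sum_iP_i^-$, with $P^-=(1-\sigma^x)/2$, counts atoms in the antisymmetric transverse mode. The trap $V$ is smooth and grows at least linearly at infinity. Finite ends of $I$ carry Neumann conditions.

Choose $\mu$ so that $c=(\mu-V)_+$ has unit integral. The Thomas–Fermi density per well is $Nc$, the speed of sound is $v=\sqrt c$, and the metric is $ds^2=-v^2dt^2+dz^2$. We assume that the cloud $\Omega=\{c>0\}$ is an interval and that each of its ends is of one of three types:

- A *sharp edge* is an end of $I$ at which $c>0$.
- A *soft edge* is an interior point of $I$ with $V=\mu$ and $V'\ne0$, as in a harmonic trap.
- A *horizon* is an interior point of $I$ with $V=\mu$ and $V'=0$. The travel time $\int dz/v$ diverges there.

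The Luttinger parameter is $\pi N\varepsilon v/2$. Throughout, $\varepsilon$ and $1/(N\varepsilon)$ are smaller than a constant depending only on $V$.

Let $P_i^\alpha$ project atom $i$ onto well $\alpha=1,2$. The smeared densities and currents are

$$
\rho_\alpha(h)=\sum_iP_i^\alpha h(z_i),\qquad j_\alpha(f)=\tfrac12\sum_iP_i^\alpha\{f(z_i),p_i\}.
$$

We write $\delta\rho_\alpha(h)=\rho_\alpha(h)-N\int ch$, $\rho_r=\rho_1-\rho_2$ and $j_r=j_1-j_2$. After the quench, operators evolve as $X(t)=e^{iH_0t/\varepsilon}Xe^{-iH_0t/\varepsilon}$.

We compare this evolution with the acoustic equations

$$
\partial_th_t=(cf_t)',\qquad \partial_tf_t=h_t' \quad\text{in }\Omega, \tag{2}
$$

with $cf_t=0$ at the ends and real initial data $w=(h,f)\in C_c^\infty(\Omega)^2$. They conserve $\int_\Omega(h_t^2+cf_t^2)$. The solution $w_t$ is continued smoothly a short distance past any soft edge.

*Microscopic results.*—Let $E_0$ be the ground-state energy of $H_0$, and define

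$$
\mathcal E=\varepsilon^{-1}+N\varepsilon^2\ln(1/\varepsilon),\qquad \mathcal H=H_0-E_0+\mathcal E,\qquad \eta=\mathcal E/\sqrt N. \tag{3}
$$

For operators, $X=O(Y)$ means $\pm X\le CY$ as quadratic forms. Constants may depend on $V$, the temperature and the test functions, but not on $N$, $\varepsilon$ or $\Delta$. They are independent of time if there is no horizon, and uniform on bounded time intervals otherwise.

**Theorem 1.** *The fields $F_\alpha(w)=\delta\rho_\alpha(h)+j_\alpha(f)$ satisfy*

$$
F_\alpha(w)(t)-F_\alpha(w_t)=O(|t|\,\mathcal H). \tag{4}
$$

This inequality holds in every state, and it already gives curved light-cones for signals. Gibbs states at any fixed temperature have $\langle\mathcal H\rangle\le C\mathcal E$ (Lemma 2). In such a state, imprint a phase $a\,k(z)/\varepsilon$ on one well, with $k\in C_c^\infty(\Omega)$ and $a>0$. The mean density $\langle\delta\rho_\alpha(h)(t)\rangle$ of that well then changes by

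$$
Na\Big[\int ck'f_t\,dz+O\Big((1+|t|)\Big(a+\frac{\mathcal E}{Na}\Big)\Big)\Big], \tag{5}
$$

where $w=(h,0)$. For $a=\sqrt{\mathcal E/N}$, the error in the bracket vanishes whenever $\varepsilon\to0$ and $N\varepsilon\to\infty$. This includes quasi-condensates much longer than their coherence length.

Our main result concerns the quench of Ref. [5].

**Theorem 2.** *Let $\langle\cdot\rangle$ be the canonical Gibbs state of $H_\Delta$ at a fixed temperature $T>0$, with $\sqrt\eta\le\Delta\le\frac12$. For $f,g\in C_c^\infty(\Omega)$ and $0\le t,t'\le1/\eta$,*

$$
\frac{\langle j_r(f)(t)\,j_r(g)(t')\rangle}{NT}=\int cf\,(g_{t-t'}-g_{t+t'})\,dz+O\Big(\eta\,(\Delta^{-2}+t+t')+\Delta\ln\frac1\Delta\Big). \tag{6}
$$

*Here $g_s$ is the second component of the solution of Eq. (2) with data $(0,g)$.*

Up to logarithms, $\eta\to0$ in the range $N^{-1/2}\ll\varepsilon\ll N^{-1/4}$. For example, take $\varepsilon=N^{-1/3}$ and $\Delta=\eta^{1/3}$ in a trap without horizons. The error is then $N^{-1/18}$ for all times up to $N^{1/9}$, again up to logarithms. The theorem therefore covers an unbounded number of reflections.

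Both theorems rest on one observation. In the exact equation of motion for the current, every term beyond Eq. (2) is bounded by the excitation energy. This remains true in the tail of the cloud, and the excitation energy is conserved. The idea is related to the modulated energy method [12,13]. Here we establish it as an operator inequality accurate enough to resolve thermal fluctuations. The proofs are in the Supplemental Material.

*Geometric interpretation.*—As in Ref. [5], the velocity field is the relative current divided by the mean density, $\hat u=j_r/(Nc)$. Introduce the travel-time coordinate $y=\int^zdl/v(l)$. At equal times, the leading term of Eq. (6) is

$$
C_u(z,z';t)=\frac{T}{N\,[v(z)v(z')]^{3/2}}\,\big[\delta(y-y')-\mathcal G(y,y';2t)\big]. \tag{7}
$$

Here $\mathcal G(y,y';s)$ is the kernel of $\cos\big(s\sqrt{-\partial_y^2+q}\,\big)$, with $q=v^{1/2}\partial_y^2v^{-1/2}$ and Dirichlet conditions at sharp edges. A correlation snapshot at time $t$ thus displays the whole propagator at time $2t$, much as noise correlations yield Green's functions in acoustics [14].

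**Theorem 3.** *The kernel $\mathcal G(y,y';s)$ vanishes for $|y-y'|>s$. For fixed $s>0$, up to a locally square-integrable function of $(y,y')$,*

$$
\mathcal G=\sum_{\rm rays}\Big[\frac{\cos\varphi}{2}\,\delta(s-\tau)-\frac{\sin\varphi}{2\pi}\,{\rm P}\frac1{s-\tau}\Big],\qquad \varphi=\pi n_{\rm sharp}+\frac{3\pi}2n_{\rm soft}. \tag{8}
$$

*The sum is over the null rays from $y'$ to $y$ with travel time $\tau<s+1$. The integers $n_{\rm sharp}$ and $n_{\rm soft}$ count their reflections at each type of edge, and ${\rm P}$ denotes the principal value.*

The direct ray gives an anti-correlation front on the curve $|\int_z^{z'}dl/v|=2t$. It has half the weight of the stationary diagonal peak, including the factor $[v(z)v(z')]^{-3/2}$. A sharp edge reverses its sign. These are the structures observed in Ref. [5].

A soft edge also returns the front, but as a pair of adjacent lobes of opposite sign. A horizon never returns it. Let $L=\int_\Omega dz/v$ be the crossing time. Between two sharp edges, the returning fronts cancel the diagonal peak at $t=L$, which is the recurrence of the initial state. Between two soft edges they double the peak at $t=L$ and first cancel it at $t=2L$.

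Equation (8) follows from classical wave asymptotics. For a parabolic Luttinger liquid, the sign inversion of the propagator was found in Ref. [8]. Theorem 2 shows that these effects belong to the interacting gas itself. The Hamiltonian (1) contains the smooth tail of the cloud exactly, so in our regime that tail does not trap the front.

*Conclusion.*—The geodesic law of Ref. [5] is an asymptotically exact consequence of the atomic Hamiltonian. The same derivation gives the amplitudes, the correlations inside the cone, unequal-time correlations and the behavior at all three types of edge.

The result has limits. Equation (5) covers the whole weakly interacting Thomas–Fermi regime, but Theorem 2 requires a deep quench and a thermal coherence length much larger than the cloud. The experiment used weaker tunnel coupling and quasi-condensates. We therefore claim no numerical error bar for its data, and we do not identify why it showed no soft-edge recurrence. Extending Eq. (6) to that regime remains open.

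## Supplemental Material

Section I treats the many-body problem. Subsections A and B give the static estimates, and Subsec. C proves Theorem 1. Subsections D and E pass to correlation functions and prove Theorem 2. Section II derives the shapes of the fronts.

## I. Many-body estimates

### A. Coarse graining of the contact interaction

Define $E_{\rm kin}=\sum_ip_i^2/2$, $U=\sum_i(V(z_i)-\mu)_+$ and $\mathcal H_\Delta=\mathcal H+2\Delta N_-$. For real Lipschitz $b$, set $\|b\|_*=\sup|b|+\sup|b'|$ and

$$
\Phi_{i\beta}=\frac1N\sum_{k\ne i}P_k^\beta\delta(z_i-z_k)-c(z_i),\qquad Q_{\alpha\beta}(b)=\sum_ib(z_i)P_i^\alpha\Phi_{i\beta}-\delta\rho_\beta(cb).
$$

Thus $Q_{\alpha\beta}(b)$ is the normal-ordered form of $N^{-1}\int b\,\delta\rho_\alpha\delta\rho_\beta$. With $E_{\rm TF}=2N\mu-N\int c^2$, completing the square gives

$$
H_0=E_{\rm TF}+E_{\rm kin}+U+\tfrac12\sum_\alpha Q_{\alpha\alpha}(1). \tag{S1}
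$$

Each $\Theta\in\{P^-,\sigma^y,\sigma^z\}$ satisfies $\Theta=P^-\Theta+(1-P^-)\Theta P^-$. Hence, for symmetric $x$ that does not act on the label of atom $i$,

$$
\pm\Theta_ix\le P_i^-+x^2. \tag{S2}
$$

**Lemma 1.**

*(a) $E_{\rm kin}+U=O(\mathcal H)$, and the lowest eigenvalue of $\mathcal H_\Delta$ is at most $C\mathcal E$.*

*(b) $Q_{\alpha\beta}(b)=O(\|b\|_*\mathcal H)$.*

*(c) $\sum_ib(z_i)\Theta_i\Phi_{i\beta}=O(\|b\|_*\mathcal H+\sup|b|\,N_-)$ for $\Theta=P^-$ or $\sigma^y$.*

*(d) $\delta\rho_\alpha(b)^2=O(\|b\|_*^2N\mathcal H)$ for $b$ supported in a fixed compact set.*

*Proof.* We use an adaptive version of the Neumann box method [15]. We may assume $\|b\|_*\le1$.

*Step 1: boxes.* Let $M=4\max c$, and let $\kappa\in(0,1)$ be fixed later. Until then, constants are independent of $\kappa$. Tile $I$ by boxes of equal length $\ell_0\in[\kappa\varepsilon/2,\kappa\varepsilon]$. Halve any box $B$ whose length $\ell_B$ and total atom number $n_B$ satisfy $n_B\ell_B>MN\ell_0^2$, and repeat. The process terminates because $n_B\le2N$.

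The configurations with given final boxes and a given assignment of atoms to them form a product of intervals, which we call a cell. Cells do not depend on the well labels. All estimates below are made cell by cell, and $\sum_B$ runs over final boxes.

Let $n_{\beta B}$ count the atoms of well $\beta$ in $B$, and put

$$
m_{\beta B}=\frac{n_{\beta B}-N\int_Bc}{N\ell_B},\qquad G=N\sum_{B,\beta}\ell_Bm_{\beta B}^2,\qquad S=\sum_B\frac{n_B}{N\ell_B}.
$$

Call a box $A$, final or not, dense if $n_A>MN\ell_A$. Then $n_A-2N\int_Ac\ge n_A/2$. Cauchy–Schwarz gives $n_A^2/(N\ell_A)\le8G_A$, where $G_A$ is the part of $G$ inside $A$.

A halved box $A$ of length $2^{-k}\ell_0$ is dense and has $n_A>2^kMN\ell_0$. Its two halves contribute at most $2n_A/(N\ell_A)\le16G_A/(2^kMN\ell_0)$ to $S$. Halved boxes of equal length are disjoint. Therefore

$$
\sum_B\frac{n_B^2}{N\ell_B}\le8G+2MN,\qquad S\le\frac2{\ell_0}+\frac{32\,G}{MN\ell_0}. \tag{S3}
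$$

*Step 2: fluctuations inside a box.* For $z\in B$, let $D_{\beta B}(z)$ be the integral of $\delta\rho_\beta-Nm_{\beta B}$ from the left end of $B$ to $z$. It vanishes at both ends of $B$. Set

$$
d_B=\max_\beta\sup|D_{\beta B}|+\mathbf 1(n_B>0),\qquad W=\sum_B\frac{d_B^2}{N\ell_B}.
$$

Let $D_*$ be the largest deviation of the counting function of the $n=n_{\beta B}$ atoms from linear growth. Since $c$ is Lipschitz, $|D_{\beta B}|\le D_*+CN\ell_B^2$. The last term is needed only for boxes meeting $\Omega$.

We use two standard inequalities.

- For $n$ independent uniform points, ${\rm Prob}(D_*^2>xn)\le2e^{-2x}$ [16]. Hence $\mathbb E\,e^{D_*^2/n}\le3$.
- For the uniform measure on a cube of side $\ell$, ${\rm Ent}|\psi|^2\le(2\ell^2/\pi^2)\int|\nabla\psi|^2$ [17].

For fixed labels, the entropy inequality $\int X|\psi|^2\le{\rm Ent}|\psi|^2+\|\psi\|^2\ln\mathbb E\,e^X$ now gives

$$
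\|D_*\psi\|^2\le n_B\Big(\|\psi\|^2\ln3+\frac{2\ell_B^2}{\pi^2}\sum_{i\in B}\|\partial_i\psi\|^2\Big).
$$

Final boxes satisfy $n_B\ell_B\le MN\kappa^2\varepsilon^2$, so

$$
W\le C(S+\kappa^2E_{\rm kin}+N\varepsilon^2). \tag{S4}
$$

By Eqs. (S3) and (S4), each of $S$, $W$, $\kappa E_{\rm kin}$ and $\varepsilon^2(G+N)$ is $O(\mathcal R)$, where

$$
\mathcal R=\kappa E_{\rm kin}+\Big(\varepsilon^2+\frac1{\kappa N\varepsilon}\Big)G+\frac{\mathcal E}{\kappa}.
$$

*Step 3: integration by parts.* For atom $i$ in $B$, let $m^{(i)}$ and $D^{(i)}$ be $m_{\beta B}$ and $D_{\beta B}$ computed without that atom. Then

$$
|m^{(i)}-m_{\beta B}|\le\frac1{N\ell_B},\qquad |D^{(i)}|\le d_B,\qquad \Phi_{i\beta}=m^{(i)}+\frac1N\,\partial_{z_i}D^{(i)}(z_i).
$$

Let $\Theta$ be any Hermitian label matrix of norm at most one. It commutes with $D^{(i)}$ when acting on atom $i$. Integration by parts in $z_i$ produces no boundary terms. It bounds the contribution of the derivative to $\langle\psi,b\Theta_i\Phi_{i\beta}\psi\rangle$ by

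$$
\frac2N\|\partial_i\psi\|\|d_B\psi\|+\frac{\langle\psi,d_B\psi\rangle}N
\le\kappa\varepsilon^2\|\partial_i\psi\|^2+\Big\langle\psi,\Big(\frac{d_B^2}{\kappa\varepsilon^2N^2}+\frac{d_B}N\Big)\psi\Big\rangle .
$$

Summed over $i$, the three terms are at most $2\kappa E_{\rm kin}$, $\kappa MW$ and $W+\sum_B\ell_Bn_B^2/N$. The last sum is at most $C\varepsilon^2(G+N)$ by Eq. (S3). Thus

$$
\sum_ib(z_i)\Theta_i\Phi_{i\beta}=\sum_ib(z_i)\Theta_im^{(i)}+O(\mathcal R). \tag{S5}
$$

The definition of $D_{\beta B}$ also gives

$$
\delta\rho_\beta(b)=\sum_B\Big(Nm_{\beta B}\int_Bb-\int_Bb'D_{\beta B}\Big). \tag{S6}
$$

Apply this to $cb$. Its derivative term is at most $C\sum_{B\cap\Omega\neq\emptyset}\ell_Bd_B\le C(W+N\varepsilon^2)$. Replacing $m^{(i)}$ by $m_{\beta B}$ in Eq. (S5) with $\Theta=P^\alpha$ costs at most $S$. Hence

$$
Q_{\alpha\beta}(b)=\sum_Bm_{\beta B}\,\delta\rho_\alpha(b\mathbf 1_B)+O(\mathcal R). \tag{S7}
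$$

*Step 4: energy bounds.* Equation (S7) gives $\sum_\alpha Q_{\alpha\alpha}(1)=G+O(\mathcal R)$. Fix $\kappa$ small, and then take $\varepsilon$ and $1/(N\varepsilon)$ small. Equation (S1) becomes

$$
H_0-E_{\rm TF}\ge\tfrac14(E_{\rm kin}+U+G)-C\mathcal E. \tag{S8}
$$

For an upper bound, place all atoms in the state with $\sigma^x=1$ and normalized wave function $\phi\propto c/\sqrt{c+\varepsilon}$. Its energy is at most

$$
E_{\rm TF}+N\varepsilon^2\int\phi'^2+N\int(\phi^2-c)^2 .
$$

We have $|\phi^2-c|\le C\varepsilon$. Integration by parts gives $\int\phi'^2\le C\int_\Omega c'^2/(c+\varepsilon)\le C\ln(1/\varepsilon)$. Thus the ground-state energies of $H_0$ and $H_\Delta$ both lie within $C\mathcal E$ of $E_{\rm TF}$. This proves (a), and shows that $G$, $S$, $W$ and $\mathcal R$ are $O(\mathcal H)$.

*Step 5: the remaining claims.* We have

$$
|\delta\rho_\alpha(b\mathbf 1_B)|\le N\ell_B|m_{\alpha B}|+\ell_B\Big(n_B+N\int_Bc\Big).
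$$

By Eq. (S3), the sum in Eq. (S7) is therefore bounded by $C(G+N\varepsilon^2)$. This proves (b).

For (c), dense final boxes have $|m^{(i)}|\le n_B/(N\ell_B)$ and contribute at most $8G$ to Eq. (S5). In the other boxes, $\sum_i(m^{(i)})^2\le2M(G+S)$, and we apply Eq. (S2) with $x=m^{(i)}$.

Finally, Eq. (S6) and Cauchy–Schwarz give $\delta\rho_\beta(b)^2\le CN(G+W)$, which proves (d). ∎

### B. Energy of the thermal state

**Lemma 2.** *For every $\Delta\ge0$, the Gibbs state of $H_\Delta$ satisfies $\langle e^{\mathcal H_\Delta/2T}\rangle\le e^{C\mathcal E}$.*

*Proof.* By Lemma 1(a), ${\rm Tr}\,e^{-\mathcal H_\Delta/T}\ge e^{-C\mathcal E}$. By the same lemma and the min-max principle, ${\rm Tr}\,e^{-\mathcal H_\Delta/2T}\le{\rm Tr}\,e^{-\gamma(E_{\rm kin}+U)}$ for some constant $\gamma>0$.

Neumann bracketing shows that $p^2/2+(V-\mu)_+$ has at most $n(x)=1+C(1+x)\sqrt x/\varepsilon$ eigenvalues below $x$. We bound the canonical ideal-gas trace by the grand-canonical one with fugacity $e^{-\varepsilon^2}$:

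$$
\ln{\rm Tr}\,e^{-\gamma(E_{\rm kin}+U)}\le2N\varepsilon^2+2\int_0^\infty\frac{\gamma\,n(x)\,dx}{e^{\varepsilon^2+\gamma x}-1}\le C\mathcal E .
$$

Taking the ratio of the two traces proves the lemma. ∎

Equation (3) implies $1/\mathcal E\le\varepsilon\le\eta^2$. Lemma 2 therefore gives, for $\Lambda$ a sufficiently large multiple of $\mathcal E$,

$$
\langle\mathcal H_\Delta^2\rangle\le C\mathcal E^2,\qquad \langle\mathcal H_\Delta\mathbf 1(\mathcal H_\Delta>\Lambda)\rangle\le C\eta^2. \tag{S9}
$$

### C. Equations of motion

We first check that $w_t$ is smooth up to the edges. Let $\mathcal A=-\partial_zc\,\partial_z$ be defined by the form $\int_\Omega c|h'|^2$ on its maximal domain in $L^2(\Omega)$. Then

$$
h_t=\cos(t\sqrt{\mathcal A})h+\mathcal A^{-1/2}\sin(t\sqrt{\mathcal A})(cf)',\qquad cf_t=\int_{z_-}^z\partial_th_t,
$$

where $z_-$ is the left end of $\Omega$. The spectral theorem and the conservation law bound every power of $\mathcal A$ applied to $h_t$ or $\partial_th_t$, uniformly in $t$.

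Functions in the domain of $\mathcal A$ satisfy $ch'=-\int_{z_-}^z\mathcal Ah$. At a soft edge, $c/(z-z_-)$ is smooth and positive. The averaging operator $k\mapsto\int_0^1k(z_-+s(z-z_-))\,ds$ is bounded on each Sobolev space $H^r$, $r=0,1,\dots$, by Minkowski's inequality. Thus $\mathcal Ah\in H^r$ implies $h\in H^{r+1}$ near that edge. The right end is identical, and sharp edges are regular endpoints. Iteration bounds all derivatives of $w_t$ uniformly in time.

At a horizon, finite propagation speed keeps $w_t$ zero near the edge on bounded time intervals. Across each soft edge we apply a fixed linear extension, bounded in $C^3$. We support it in a neighborhood where $(V-\mu)_+$ is comparable to the distance from $\Omega$.

The exact equations of motion are

$$
\begin{aligned}
\tfrac i\varepsilon[H_0,\rho_\alpha(h)]&=j_\alpha(h'),\\
\tfrac i\varepsilon[H_0,j_\alpha(f)]&=\delta\rho_\alpha(cf'-V'f)+\tfrac12Q_{\alpha\alpha}(f')+\mathcal T,
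\end{aligned}\tag{S10}
$$

where

$$
\langle\psi,\mathcal T\psi\rangle=\varepsilon^2\sum_i\int P_i^\alpha\Big(f'|\partial_i\psi|^2+\tfrac12f''\,{\rm Re}\,\bar\psi\,\partial_i\psi\Big).
$$

To obtain the second equation, note that $e^{isj_\alpha(f)/\varepsilon}$ transports the atoms of well $\alpha$ along the flow of $f$. It preserves the form domain, because $f$ vanishes at the ends of $I$. Change variables in the energy and differentiate at $s=0$. The kinetic term gives $\mathcal T$, the trap gives $-\rho_\alpha(V'f)$, and the interaction gives $(2N)^{-1}\sum_{i\ne k}P_i^\alpha P_k^\alpha f'(z_i)\delta(z_i-z_k)$. Now use $\int c(cf'-V'f)=\frac12\int c^2f'$. This calculation also justifies the commutator as a quadratic form.

By Lemma 1, $\mathcal T$ and $Q_{\alpha\alpha}(f')$ are $O(\mathcal H)$. The residuals

$$
r_1=cf_t'-V'f_t-\partial_th_t,\qquad r_2=h_t'-\partial_tf_t
$$

are Lipschitz and vanish on $\Omega$ by Eq. (2). Hence $|r_1|+r_2^2\le C(V-\mu)_+$. It follows that $\delta\rho_\alpha(r_1)=O(U)$ and $j_\alpha(r_2)=O(E_{\rm kin}+U)$. This is the step that controls the tail of the cloud.

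We have shown that

$$
\tfrac i\varepsilon[H_0,F_\alpha(w_t)]-F_\alpha(\partial_tw_t)=O(\mathcal H).
$$

Since $\mathcal H$ commutes with the evolution, $\frac d{ds}F_\alpha(w_{t-s})(s)=O(\mathcal H)$. Integration from $0$ to $t$ proves Theorem 1. ∎

For Eq. (5), the imprint shifts $p_i$ by $ak'(z_i)$ in the chosen well. It raises $\langle\mathcal H\rangle$ to at most $C(\mathcal E+Na^2)$. It changes $\langle F_\alpha(w_t)\rangle$ by $a\langle\rho_\alpha(k'f_t)\rangle$, which equals $Na\int ck'f_t+O(a\sqrt{N\mathcal E})$ by Lemma 1(d). Now apply Theorem 1 with and without the imprint.

### D. From energy bounds to correlation functions

From here on, we use the state and hypotheses of Theorem 2.

**Lemma 3.** *Let $\mathsf H$ be $\mathcal H$ or $\mathcal H_\Delta$. Suppose that $Y$ is symmetric, with $Y^2=O(\mathsf H)$, $Y=O(\gamma_1\mathsf H)$ and $i[\mathsf H,Y]=O(\gamma_2\mathsf H)$. Then*

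$$
\langle Y^2\rangle^{1/2}\le C(\gamma_1\mathcal E+\gamma_2+\eta).
$$

*Proof.* Choose a smooth function $0\le\theta\le1$ equal to one on $[0,1]$ and zero on $[2,\infty)$. For $\lambda>0$, set $\mathsf R=(1+\mathsf H/\lambda)^{-1}$. Then $[\mathsf R,Y]=-\lambda^{-1}\mathsf R[\mathsf H,Y]\mathsf R$ has norm at most $C\gamma_2$. Moreover, $\theta(\mathsf H/\lambda)$ is a fixed $C_c^\infty$ function of $\mathsf R$. Its Fourier representation gives

$$
\|[\theta(\mathsf H/\lambda),Y]\|\le C\gamma_2. \tag{S11}
$$

Only the commutator hypothesis enters this constant. The identity $Y=\theta Y\theta+[Y,\theta]\theta+Y(1-\theta^2)$ now yields

$$
\langle Y^2\rangle^{1/2}\le C\big(\gamma_1\lambda+\gamma_2+\langle\mathsf H\,\mathbf 1(\mathsf H>\lambda)\rangle^{1/2}\big).
$$

For $\mathsf H=\mathcal H_\Delta$, take $\lambda=\Lambda$ and use Eq. (S9).

For $\mathsf H=\mathcal H$, take $\lambda=32\Lambda$. We must bound the high-energy tail created by the quench. Lemma 1(c) gives

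$$
i[\mathcal H_\Delta,N_-]=\tfrac12\sum_i\sigma_i^y(\Phi_{i1}-\Phi_{i2})=O(\mathcal H_\Delta/\Delta).
$$

By Eq. (S11), every cutoff $\chi=\theta(\mathcal H_\Delta/\lambda')$ therefore satisfies $\|[\mathcal H,\chi]\|=2\Delta\|[N_-,\chi]\|\le C$.

Take $\lambda'=2\Lambda$, and set $\Gamma=1-\theta(\mathcal H/16\Lambda)$ and $\Pi=\mathbf 1(\mathcal H\ge16\Lambda)$. Since $\mathcal H\ge\mathcal E$, Eq. (S11) with $Y=\chi$ gives $\|[\Gamma,\chi]\|\le C/\mathcal E$. Since $\mathcal H\le\mathcal H_\Delta$, we have $\|\Pi\chi\|\le\frac12$. A vector $\phi$ in the spectral subspace $\mathcal H_\Delta\le2\Lambda$ satisfies $\Gamma\phi=\Pi\chi\Gamma\phi+\Pi[\Gamma,\chi]\phi$. Hence

$$
\|\Gamma\phi\|\le C\|\phi\|/\mathcal E .
$$

Let $\psi$ be a normalized eigenvector of $\mathcal H_\Delta$ with eigenvalue at most $\Lambda$, and put $\chi_1=\theta(\mathcal H_\Delta/\Lambda)$. Then $\mathcal H\psi$ differs by a vector of norm at most $C$ from $\phi=\chi_1\mathcal H\chi_1\psi$. This $\phi$ lies in the subspace above and has norm at most $2\Lambda$. Thus $\|\Gamma\mathcal H\psi\|\le C$, and

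$$
\langle\psi,\mathcal H\,\mathbf 1(\mathcal H>32\Lambda)\psi\rangle\le C/\mathcal E\le C\eta^2 .
$$

The remaining eigenvectors contribute at most $C\eta^2$, by $\mathcal H\le\mathcal H_\Delta$ and Eq. (S9). ∎

We apply the lemma twice. Write $F_r=F_1-F_2$ and $x_i=\frac12\{f(z_i),p_i\}$, so that $\sum_ix_i^2=O(\mathcal H)$. Cauchy–Schwarz and Lemma 1(d) give $F_r(w)^2=O(N\mathcal H)$. Equation (S10) gives

$$
N^{-1/2}\,i[\mathcal H,F_r(w)]=O\big(\varepsilon(N+\mathcal H)/\sqrt N\big)=O(\eta\mathcal H),
$$

where we used $\mathcal H\ge1/\varepsilon$ and $\varepsilon^2\sqrt N\le\eta$. These bounds hold uniformly for $w_t$ and are preserved by time evolution. Theorem 1 and Lemma 3 with $\mathsf H=\mathcal H$ imply

$$
N^{-1/2}\big\langle[F_r(w)(t)-F_r(w_t)]^2\big\rangle^{1/2}\le C\eta(1+t). \tag{S12}
$$

Next, Eq. (S2) bounds both $j_r(f)=\sum_i\sigma_i^zx_i$ and $i[N_-,j_r(f)]=-\sum_i\sigma_i^yx_i$ by $C\mathcal H_\Delta/\Delta$. Lemma 3 with $\mathsf H=\mathcal H_\Delta$ shows that the initial relative current is negligible:

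$$
N^{-1/2}\langle j_r(f_t)^2\rangle^{1/2}\le C\eta/\Delta. \tag{S13}
$$

### E. Initial density correlations

**Lemma 4.** *For Lipschitz $h$ supported in a fixed compact set away from horizons, with bounded $\|h\|_*$,*

$$
\frac{\langle\rho_r(h)^2\rangle}{2NT}=\int_\Omega h^2+O\Big(\frac\eta{\Delta^2}+\Delta\ln\frac1\Delta\Big).
$$

*Proof.* Put $Z=\rho_r(h)$, $b=h/(c+\Delta)$ and $Y=\sum_ib(z_i)\sigma_i^y$. Then $\sup|b|\le C/\Delta$ and $\|b\|_*\le C/\Delta^2$. Direct calculation gives

$$
i[H_\Delta,Y]=\frac\varepsilon2\sum_i\sigma_i^y\{b'(z_i),p_i\}+2\Delta\rho_r(b)+\sum_ib(z_i)\sigma_i^x(\Phi_{i1}-\Phi_{i2}).
$$

The first term is $O(\|b\|_*\mathcal H)$. In the last, insert $\sigma^x=1-2P^-$. The identity part equals $2\rho_r(cb)+\sum_\alpha[Q_{\alpha1}(b)-Q_{\alpha2}(b)]$. Lemma 1(b) and (c) therefore give

$$
i[H_\Delta,Y]=2Z+R,\qquad R=O(\Delta^{-2}\mathcal H_\Delta). \tag{S14}
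$$

Let $e_n>0$ be the eigenvalues of $\mathcal H_\Delta$ and $\varrho_n$ their Gibbs weights. We use the Duhamel inner product [18],

$$
(X;X')=\sum_{m,n}\overline{X_{mn}}X'_{mn}\,\mathsf L_{mn},\qquad \mathsf L_{mn}=T\,\frac{\varrho_n-\varrho_m}{e_m-e_n},
$$

with $\mathsf L_{mn}=\varrho_n$ for equal energies. By its definition,

$$
(Z;i[H_\Delta,Y])=T\langle i[Z,Y]\rangle=2T\Big\langle\sum_i(hb)(z_i)\sigma_i^x\Big\rangle .
$$

Lemma 1(d) and $\langle N_-\rangle\le C\mathcal E/\Delta$ show that the last expectation is $2N\int chb+O(N\eta/\Delta^2)$.

By Eq. (S14), $R_{mn}=\sqrt{e_me_n}\,\tilde R_{mn}$ with $\|\tilde R\|\le C\Delta^{-2}$. For $e_m\ge e_n$, we have $e_m\mathsf L_{mn}\le\varrho_n(e_n+T)$. Consequently

$$
(R;R)\le2\|\tilde R\|^2\langle\mathcal H_\Delta(\mathcal H_\Delta+T)\rangle\le C\Delta^{-4}\mathcal E^2 .
$$

Pair Eq. (S14) with $Z$ and use Cauchy–Schwarz. The number $x=(Z;Z)/(2NT)$ satisfies

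$$
x=\int\frac{ch^2}{c+\Delta}+O\big(\eta\Delta^{-2}(1+\sqrt x)\big).
$$

Since $\eta\le\Delta^2$, $x$ is bounded. The integral differs from $\int_\Omega h^2$ by $O(\Delta\ln(1/\Delta))$, because $c$ vanishes linearly at soft edges.

Finally, $1\le s\coth s\le1+s^2/3$, applied to each matrix element with $s=(e_m-e_n)/2T$, gives

$$
0\le\langle Z^2\rangle-(Z;Z)\le\frac{\langle[Z,[H_\Delta,Z]]\rangle}{12T}\le CN(\varepsilon^2+\Delta).
$$

This error is within the stated bound. ∎

*Proof of Theorem 2.* Let $w=(0,f)$ and $\tilde w=(0,g)$, with solutions $(h_t,f_t)$ and $(\tilde h_t,g_t)$. By Eqs. (S12) and (S13), we may replace $j_r(f)(t)$ by $\rho_r(h_t)$ and $j_r(g)(t')$ by $\rho_r(\tilde h_{t'})$. Cauchy–Schwarz and the polarized form of Lemma 4 show that the left side of Eq. (6) equals $2\int_\Omega h_t\tilde h_{t'}$, within the stated error.

Time reversal gives $w_{-t}=(-h_t,f_t)$. In the inner product conserved by Eq. (2),

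$$
2\int_\Omega h_t\tilde h_{t'}=(w_t,\tilde w_{t'})-(w_{-t},\tilde w_{t'})=(w,\tilde w_{t'-t})-(w,\tilde w_{t'+t}).
$$

Since $g_s$ is even in $s$, this is the leading term of Eq. (6). ∎

## II. Shapes of the correlation fronts

The function $g_s$ solves $\partial_s^2g=(cg)''$. The substitution $\chi=v^{3/2}g$ is unitary from $L^2(c\,dz)$ to $L^2(dy)$ and turns this equation into $\partial_s^2\chi=\partial_y^2\chi-q\chi$. This gives Eq. (7). Finite propagation speed gives the first claim of Theorem 3. It also lets us replace a horizon by a sufficiently distant sharp edge without changing $\mathcal G$ locally. We may therefore assume $0<y<L<\infty$.

At a sharp edge, $q$ is bounded and $\chi=0$. At a soft edge located at $y=0$, $z$ is a smooth function of $y^2$. Hence $v/y$ is smooth, positive and even, and $q=3/(4y^2)+O(1)$. Square integrability then selects a unique solution up to normalization.

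For a bounded perturbation of Bessel's equation, the Volterra estimate [19] shows that the admissible solution with eigenvalue $k^2$ is

$$
\sqrt{\pi ky/2}\;J_\nu(ky)+O(1/k),
$$

uniformly for $0<y<3L/4$. Away from the edge, the same accuracy holds for its derivative divided by $k$. Here $\nu=\frac12$ at a sharp edge and $\nu=1$ at a soft edge. In the interior, the solution is $\cos(ky-\vartheta)+O(1/k)$, with $\vartheta=\pi/2$ or $3\pi/4$, respectively.

Let $\vartheta_-$ and $\vartheta_+$ be the phases of the left and right edges. Matching at $L/2$ and normalizing gives, apart from finitely many modes,

$$
k_n=k_n^0+O(1/n),\qquad k_n^0=\frac{\pi n+\vartheta_-+\vartheta_+}L,
$$

$$
\chi_n=\chi_n^0+O(1/n),\qquad \chi_n^0=\sqrt{2/L}\,\cos(k_n^0y-\vartheta_-),
$$

locally uniformly in $y$.

In $\mathcal G=\sum_n\chi_n(y)\chi_n(y')\cos k_ns$, replace $\chi_n$ and $k_n$ by $\chi_n^0$ and $k_n^0$. The $\chi_n$ are orthonormal. The $\chi_n^0$ obey a Bessel inequality, because the functions $e^{ik_n^0y}$ are orthogonal on $(0,2L)$. The $O(1/n)$ errors are square summable, so the replacement changes $\mathcal G$ only by a locally square-integrable kernel.

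What remains is a sum of four series $(2L)^{-1}\sum_{n\ge0}\cos(k_n^0x+\zeta)$, with

$$
(x,\zeta)=(s\pm(y-y'),\,0),\qquad (s-y-y',\,2\vartheta_-),\qquad (s+y+y',\,-2\vartheta_-).
$$

Each is a geometric series, singular only at $x=2Lr$ with $r$ an integer. Near such a point it equals a smooth function plus

$$
{\rm Re}\,\frac{ie^{i\varphi}}{2\pi(x-2Lr+i0)},\qquad \varphi=\zeta+2r(\vartheta_-+\vartheta_+).
$$

The four families enumerate the rays from $y'$ to $y$, with $x-2Lr=s-\tau$. Each reflection adds $2\vartheta_\pm$ to $\varphi$, which is $\pi$ at a sharp edge and $3\pi/2$ at a soft edge. The identity $i/(x+i0)=\pi\delta(x)+i\,{\rm P}(1/x)$ gives Eq. (8) and proves Theorem 3. ∎
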